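\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Fb}{\overline{\mathbf{F}}_p}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{\bf Degenerations of stable curves and open homomorphisms\\ of admissible fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study open homomorphisms between the admissible fundamental groups of pointed stable curves in characteristic $p>0$. By counting edges in abelian towers, we first show that such a homomorphism between curves of the same type matches every node of the first curve with a node of the second. We then deduce that the first dual graph is a contraction of the second, and that the homomorphism respects the subgroups attached to marked points, nodes and subcurves. This proves Yang's Topological and Group-theoretical Specialization Conjectures for all types. As an application, we show that a stable curve over $\Fb$ with rational components, of any genus, is determined as a pointed scheme by its admissible fundamental group, and we prove this in the stronger Hom-form.
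\end{abstract}

\section{Introduction}

Let $X$ be a pointed stable curve of type $(g,n)$ over an algebraically closed field of characteristic $p>0$, and let $\Pi(X)$ be its admissible fundamental group. For smooth $X$ this is the tame fundamental group of the complement of the marked points. The prime-to-$p$ quotient of $\Pi(X)$ depends only on $(g,n)$, but the full group varies with $X$. If a curve $X_1$ degenerates to a curve $X_2$, there is a surjective specialization map $\Pi(X_1)\to\Pi(X_2)$. In this paper we ask how much of a degeneration can be recovered from an arbitrary open homomorphism $\phi:\Pi(X_1)\to\Pi(X_2)$.

Yang \cite{YanS} formulated two conjectures on this question, for curves of the same type. The \emph{Topological Specialization Conjecture} predicts that $X_2$ is topologically a degeneration of $X_1$. The \emph{Group-theoretical Specialization Conjecture} predicts that $\phi$ carries the subgroups attached to marked points, nodes and subcurves of $X_1$ to subgroups of the same kind for $X_2$. He proved them in genus $0$ under additional assumptions. We prove both in general, and we find that the equality of the types need not be assumed.

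We write $\Gamma(X)$ for the dual graph of $X$, with legs for the marked points and with vertices weighted by their genera. For a set $T$ of nodes, $\Gamma(X)_T$ is the weighted graph obtained by contracting the edges of all nodes outside $T$.

\begin{theorem}\label{ThmTop}
For $i=1,2$, let $X_i$ be a pointed stable curve of type $(g_i,n_i)$ over an algebraically closed field $k_i$ of characteristic $p>0$. Suppose that $2g_1-2+n_1\leq 2g_2-2+n_2$, and let $\phi:\Pi(X_1)\to\Pi(X_2)$ be an open continuous homomorphism. Then $(g_1,n_1)=(g_2,n_2)$ and $\phi$ is surjective. Moreover, $\phi$ determines a set $T$ of nodes of $X_2$ and an isomorphism of weighted graphs
\[
\alpha:\Gamma(X_1)\xrightarrow{\ \sim\ }\Gamma(X_2)_T.
\]
\end{theorem}

Cutting a curve along a set $R$ of nodes leaves a number of pointed stable curves, which we call its \emph{$R$-pieces}. Each has a conjugacy class of decomposition groups in $\Pi(X)$; Yang calls such subgroups geometry-like. The isomorphism $\alpha$ matches each $R$-piece $P$ of $X_1$ with an $\alpha(R)$-piece $\alpha(P)$ of $X_2$ of the same type.

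\begin{theorem}\label{ThmGroup}
In the situation of Theorem \ref{ThmTop}, the following hold.
\begin{enumerate}
\item If $e$ is a node or a marked point of $X_1$, then $\phi$ maps every inertia group of $e$ isomorphically onto an inertia group of $\alpha(e)$.
\item If $P$ is a piece of $X_1$, then $\phi$ maps every decomposition group of $P$ onto a decomposition group of $\alpha(P)$.
\end{enumerate}
\end{theorem}

Both theorems remain true if the groups $\Pi(X_i)$ are replaced by their maximal prosolvable quotients.

We briefly describe the proof. By a theorem of Tamagawa, the average $p$-rank of the abelian coverings of a sufficiently connected curve measures the sum of the genera of its components. This average cannot increase along $\phi$, which gives a crude upper bound for the number of edges in a covering of $X_1$ in terms of the corresponding covering of $X_2$. To make the bound precise, we fix one edge $e$ and pass to the largest abelian $\ell$-adic tower in which $e$ splits completely. Relative to the degree, every vertex and every edge becomes negligible in this tower unless it splits completely too. The bound then forces some edge of the second curve to have the same inertia as $e$. A second count, in the tower in which one vertex splits completely, matches the vertices.

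For the generic point of a boundary stratum, Theorem \ref{ThmTop} has a converse. The closures of the boundary strata can therefore be described by finite quotients of fundamental groups.

\begin{cor}\label{CorGeneric}
Let $X_1$ be a geometric generic curve of the stratum with dual graph $\Gamma$ in the moduli space of stable curves of type $(g,n)$ in characteristic $p$. For a pointed stable curve $X_2$ of type $(g,n)$ in characteristic $p$, the following are equivalent.
\begin{enumerate}
\item There is an open continuous homomorphism $\Pi(X_1)\to\Pi(X_2)$.
\item Every finite solvable quotient of $\Pi(X_2)$ is a quotient of $\Pi(X_1)$.
\item $\Gamma$ is a contraction of $\Gamma(X_2)$.
\end{enumerate}
\end{cor}

We then turn to closed points of the moduli space. When the components are rational, we recover the curve itself.

\begin{theorem}\label{ThmRational}
Let $X_1$ and $X_2$ be curves as in Theorem \ref{ThmTop}. Suppose that $k_1=\Fb$ and that all irreducible components of $X_1$ are rational. There is an open continuous homomorphism $\Pi(X_1)\to\Pi(X_2)$ if and only if $X_2\simeq X_1\otimes_{\Fb,\theta}k_2$ for some field embedding $\theta:\Fb\to k_2$. In that case every such homomorphism is an isomorphism.
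\end{theorem}

Section \ref{SecPrelim} collects the facts on admissible coverings that we need and states Tamagawa's theorem. In Section \ref{SecTowers} we introduce the abelian towers and prove the bound on the number of edges. Theorems \ref{ThmTop} and \ref{ThmGroup} and Corollary \ref{CorGeneric} are proved in Section \ref{SecMain}, and Theorem \ref{ThmRational} in Section \ref{SecRational}.

\subsection{Connections}

For isomorphisms, our first two theorems were known. Tamagawa \cite{Tam03} extended Raynaud's theory of theta divisors \cite{Ray82} to compute the average $p$-rank for smooth curves. He used it to recover the type of a smooth curve, and then recovered the inertia groups by counting points in coverings. He computed the average for sufficiently connected stable curves in \cite{Tam04}, and Yang generalized this in \cite{Yan20a}. Proposition \ref{PropAverage} is a special case of these computations. Yang \cite{Yan18} showed that an isomorphism of admissible fundamental groups preserves the whole graph of groups. This is an analogue of Mochizuki's combinatorial Grothendieck conjecture \cite{Moc07}, from which we borrow the method of recognizing vertices and edges in the abelianizations of suitable coverings.

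For open homomorphisms, the closest results are those of \cite{Yan20b} and \cite{YanS}. The idea of using the inequality between the two averages is due to Yang. For curves of the same type, he proved the part of Theorem \ref{ThmGroup} that concerns marked points \cite[Theorem 0.4]{Yan20b}, using his formula for maximal generalized Hasse--Witt invariants. He treated nodes and components in genus $0$ when the two curves have equally many of each \cite[Theorem 0.5]{Yan20b}, and in higher genus under further assumptions. Our argument needs no assumption on the graphs and does not use the maximal invariants.

For smooth curves and isomorphisms, Theorem \ref{ThmRational} is due to Tamagawa \cite{Tam03}; some singular curves are treated in \cite{Yan18}. For open homomorphisms in genus $0$, Yang showed that corresponding components are isomorphic as schemes \cite[Theorem 0.3]{Yan20b}. Theorem \ref{ThmRational} allows any genus, and it shows that a single embedding $\theta$ serves for all components. The second point bears on the formulation of Yang's Homeomorphism Conjecture, see Example \ref{ExaTwist}. That conjecture, which asks for the entire Zariski topology of the moduli space, is not settled here.

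\section{Preliminaries}\label{SecPrelim}

We begin with the description of $\Pi(X)$ by a graph of groups and its consequences for homology. We then recall the theorem of Tamagawa on which our proof rests.

\subsection{Pieces and admissible coverings}

The following conventions are in force from now on.
\begin{enumerate}
\item A \emph{curve} is a connected pointed stable curve over an algebraically closed field $k$ of characteristic $p$. Its marked points are not ordered.
\item For $X$ of type $(g,n)$ we put $\kappa(X)=2g-2+n>0$. We put $\epsilon(X)=1$ if $n=0$ and $\epsilon(X)=0$ otherwise.
\item $\ell$ is a fixed prime different from $p$, and $N$ denotes a positive integer prime to $p$. We write $\hat\Z'=\varprojlim\Z/N$ and $\hat\Z'(1)=\varprojlim\mu_N(k)$.
\item For a finitely generated profinite group $H$, we write $H(N)$ for the kernel of $H\to H^{\ab}/N$.
\end{enumerate}

Let $V(X)$ be the set of irreducible components of $X$, and let $E(X)$ be the set of nodes \emph{and} marked points. We refer to these as vertices and edges. A node has two ends and a marked point has one. The set of edges incident to a vertex $v$ is denoted by $\St(v)$. If $n>0$, we form a graph $\Gamma^+(X)$ by adding a vertex $\infty$ to $\Gamma(X)$ as the second endpoint of every leg. If $n=0$, we put $\Gamma^+(X)=\Gamma(X)$.

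\begin{mydef}{\it(Pieces)}
Let $R$ be a set of nodes of $X$. An \emph{$R$-piece} is a connected component $P$ of the partial normalization of $X$ at $R$, marked at the points that lie over $R$ or over marked points of $X$. It is a curve, of some type $(g_P,n_P)$.
\end{mydef}

The sum of $\kappa(P)$ over all $R$-pieces is $\kappa(X)$. The vertices of $\Gamma(X)_R$ are the $R$-pieces, with weights $g_P$. We regard a vertex $v\in V(X)$ as a piece for the set of all nodes.

We use the following standard facts; see \cite{Sai97}, \cite[Example 2.10]{Moc06} and \cite[Th\'eor\`eme 2.2]{Vid01}.

\begin{enumerate}
\item[(F1)] $\Pi(X)$ is the profinite fundamental group of a graph of groups on $\Gamma(X)$. The group at $v$ is the tame fundamental group $\Pi(v)$. Every end at $v$ gives a canonical conjugacy class of inertia maps $\hat\Z'(1)\to\Pi(v)$, and the two ends of a node are glued by inversion on $\hat\Z'(1)$. The group $\Pi(X)$ is finitely generated, and it is unchanged by extension of the algebraically closed base field.

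\item[(F2)] An open subgroup $H\subset\Pi(X)$ gives an admissible covering $X_H\to X$ with $\Pi(X_H)=H$ and $\kappa(X_H)=[\Pi(X):H]\,\kappa(X)$. If $H$ is normal, then $G=\Pi(X)/H$ acts on $\Gamma(X_H)$ without inversions, with quotient $\Gamma(X)$. If we cut $X_H$ along the nodes over $R$, then $G$ permutes the pieces over an $R$-piece $P$ transitively. Their stabilizers are the conjugates of the image of $\Pi(P)$, and each is a Galois covering of $P$ under its stabilizer. Likewise, the stabilizers of the edges over $e$ are the conjugates of the image of the inertia map of $e$.

\item[(F3)] Let $S$ be a compact oriented surface of genus $g$ with $n$ boundary circles, decomposed according to $\Gamma(X)$. Thus each edge $e$ gives a circle in $S$, a boundary circle if $e$ is a marked point, and each piece $P$ gives a surface $S_P$ obtained by cutting. The maximal prime-to-$p$ quotient of $\Pi(X)$ is the prime-to-$p$ completion of $\pi_1(S)$. Up to conjugacy, this identification is compatible with the groups attached to edges and pieces.
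\end{enumerate}

An \emph{inertia group} of $e$ is a conjugate of the image of its inertia map. It is isomorphic to $\hat\Z'$ by (F3), since $\pi_1(S)$ is torsion-free and embeds in its pro-$r$ completion for every prime $r$. A \emph{decomposition group} of $P$ is a conjugate of the image of $\Pi(P)$. By (F2), these groups are the stabilizers of compatible systems of edges over $e$, respectively pieces over $P$, in the Galois coverings of $X$. They map onto the stabilizers at each finite level.

\begin{lemma}\label{LemInjective}
For every piece $P$, the map $\Pi(P)\to\Pi(X)$ is injective.
\end{lemma}
\begin{proof}
Let $\rho:\Pi(P)\to G$ be a finite quotient. By (F3), there is an open normal subgroup $H\subset\Pi(X)$ with nilpotent quotient such that every ramification index of $X_H\to X$ at an edge is divisible by the prime-to-$p$ part of $|G|$. The preimage of $H$ in $\Pi(P)$ is the group $\Pi(P')$ of a piece of $X_H$, and $\rho$ kills the inertia groups of the marked points of $P'$. By (F1), we can extend $\rho|_{\Pi(P')}$ to $H$ by making it trivial on the other pieces. Hence $\rho$ kills the kernel of $\Pi(P)\to\Pi(X)$.
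\end{proof}

\begin{rem}\label{RemSolvable}
Every auxiliary covering in this paper is solvable over the covering from which it is built. All statements and proofs therefore remain valid if $\Pi(X)$ is read as its maximal prosolvable quotient.
\end{rem}

\subsection{Homology and averages of $p$-ranks}

Let $M(X)$ be the maximal abelian pro-$\ell$ quotient of $\Pi(X)$. By (F3) we have $M(X)=H_1(S,\Z_\ell)$, which is free of rank $\kappa(X)+1+\epsilon(X)$. For an edge or a piece $x$, let
\[
U_x\subset M(X)\otimes\Q_\ell
\]
be the subspace spanned by the image of its inertia or decomposition group. If $x'$ lies over $x$ in a covering $X_H$, then $M(X_H)\to M(X)$ maps $U_{x'}$ onto $U_x$.

Orient the edges of $\Gamma^+(X)$, and let $c_e$ be the homology class of the circle attached to $e$, oriented accordingly. It spans $U_e$. A combination of these circles is a boundary exactly when it bounds a combination of the surfaces $S_v$. So for any coefficient ring,
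\begin{equation}\label{EqRelations}
\sum_e a_ec_e=0\quad\Longleftrightarrow\quad (a_e)\text{ is a coboundary on }\Gamma^+(X).
\end{equation}

\begin{lemma}\label{LemHomology}
\begin{enumerate}
\item Let $F\subset E(X)$, and let $R$ be the set of nodes in $F$. Call an $R$-piece \emph{full} if all marked points of $X$ on it belong to $F$, and let $m$ be the number of full pieces. Then $\sum_{e\in F}U_e$ has dimension $|F|-m+\epsilon(X)$.
\item Let $R$ be any set of nodes and $P$ an $R$-piece. Let $y$ be another $R$-piece, a node in $R$ or a marked point. Then $\dim\,(U_P+U_y)/U_y\geq 2g_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider functions $f$ on the vertices of $\Gamma^+(X)$, with $f(\infty)=0$ if $n>0$. The coboundary of $f$ is supported on $F$ if and only if $f$ is constant on every piece and zero on the pieces that are not full. These coboundaries form a space of dimension $m-\epsilon(X)$, so (1) follows from \eqref{EqRelations}. For (2), the collapsing map $H_1(S,\Q_\ell)\to H_1(S_P,\partial S_P;\Q_\ell)$ kills $U_y$ and maps $U_P$ onto a subspace of dimension $2g_P$.
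\end{proof}

For a finitely generated profinite group $H$, we put
\[
a_N(H)=\frac{\dim_{\F_p}\Hom(H(N),\F_p)}{[H:H(N)]}.
\]

\begin{theorem}[Tamagawa {\cite[Theorem 0.5]{Tam03}}]\label{ThmTamagawa}
Let $X$ be a smooth curve of type $(g,n)$. As $f\to\infty$, the number $a_{p^f-1}(\Pi(X))$ tends to $g-1$ if $n\leq1$ and to $g$ if $n\geq2$.
\end{theorem}

\section{Well-connected curves and abelian towers}\label{SecTowers}

In this section we single out a class of curves whose edges and vertices are visible in homology, and whose average $p$-rank is easy to compute. We then construct abelian towers with prescribed splitting and show that the relevant ones lie in this class.

\subsection{Well-connected curves}

\begin{mydef}{\it(Prepared and well-connected curves)}
A curve $X$ is \emph{prepared} if $\Gamma(X)$ has no loops and $g_v\geq1$ for every $v\in V(X)$. A prepared curve is \emph{well connected} if
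\begin{enumerate}
\item[(W1)] for every $v\in V(X)$, the graph obtained from $\Gamma^+(X)$ by deleting $v$ and $\St(v)$ is connected or empty, and
\item[(W2)] every edge of $\Gamma^+(X)$ lies on two simple cycles that have only this edge and its endpoints in common.
\end{enumerate}
\end{mydef}

Any admissible covering of a prepared curve is again prepared.

\begin{lemma}\label{LemWell}
Let $X$ be well connected and let $v\in V(X)$.
\begin{enumerate}
\item The spaces $U_e$ for $e\in E(X)$ are pairwise distinct lines, and each $c_e$ has order $N$ in $\Pi(X)^{\ab}/N$.
\item If $U_e\subset U_v$, then $e\in\St(v)$.
\item A non-trivial linear relation over $\Q_\ell$ among the $c_e$ with $e\in\St(v)$ involves all of them.
\item The map $\Pi(v)^{\ab}/N\to\Pi(X)^{\ab}/N$ is injective, and $\dim U_v=\kappa(v)+1+\epsilon(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A simple cycle in $\Gamma^+(X)$ can be traced by a closed curve in $S$, or by an arc between two boundary circles if it passes through $\infty$. Intersection with this curve or arc is a linear form on $H_1(S,\Z)$. Its value on $c_e$ is $\pm1$ if $e$ lies on the cycle and $0$ otherwise, and it vanishes on $H_1(S_v,\Z)$ if the cycle avoids $v$. By (W2), we can find a cycle through $e$ that avoids any one other edge, or any one vertex not incident to $e$. This gives (1) and (2).

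By (W1) and \eqref{EqRelations}, every relation among the $c_e$ with $e\in\St(v)$ is a multiple of $\partial S_v$, for any coefficient ring. This gives (3). Now take coefficients in $\Z/N$ or $\Q_\ell$. A class in the kernel of $H_1(S_v)\to H_1(S)$ vanishes in $H_1(S_v,\partial S_v)$, so it is a combination of boundary circles of $S_v$. As there are no loops, it is a multiple of $\partial S_v$, which is zero in $H_1(S_v)$. This gives (4).
\end{proof}

\begin{prop}\label{PropAverage}
If $X$ is well connected, then $a(X)=\lim_{f\to\infty}a_{p^f-1}(\Pi(X))$ exists and
\[
\sum_{v\in V(X)}(g_v-1)\leq a(X)\leq\sum_{v\in V(X)}g_v.
\]
\end{prop}
\begin{proof}
Let $Y\to X$ be the covering given by $\Pi(X)(N)$, and let $d$ be its degree. Since inertia groups have no quotient of order $p$, (F1) gives
\[
\dim\Hom(\Pi(Y),\F_p)=b_1(\Gamma(Y))+\sum_{w\in V(Y)}\dim\Hom(\Pi(w),\F_p).
\]
By Lemma \ref{LemWell}(4), there are $d/[\Pi(v):\Pi(v)(N)]$ vertices over $v$, each with group $\Pi(v)(N)$. By Lemma \ref{LemWell}(1), we have $b_1(\Gamma(Y))\leq|E(Y)|=d\,|E(X)|/N$. So $a_N(\Pi(X))$ differs from $\sum_v a_N(\Pi(v))$ by at most $|E(X)|/N$, and Theorem \ref{ThmTamagawa} applies.
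\end{proof}

\begin{cor}\label{CorBound}
Let $Y_1$ and $Y_2$ be well-connected curves with $\kappa(Y_1)=\kappa(Y_2)$. Suppose that some surjection $\Pi(Y_1)\to\Pi(Y_2)$ induces an isomorphism of prime-to-$p$ abelianizations. Then
\begin{equation}\label{EqBound}
|E(Y_1)|\leq 2\,|E(Y_2)|+2\,|V(Y_1)|.
\end{equation}
\end{cor}
\begin{proof}
The subgroups $\Pi(Y_i)(N)$ have the same index, and the first surjects onto the second. Hence $a(Y_1)\geq a(Y_2)$. Put $s_i=\sum_v(g_v-1)$ and $h_i=\sum_vn_v$, with sums over $V(Y_i)$. Proposition \ref{PropAverage} gives $s_1+|V(Y_1)|\geq s_2$. Since $\kappa(Y_i)=2s_i+h_i$, we get $h_1\leq h_2+2|V(Y_1)|$. Finally, $|E(Y_i)|\leq h_i\leq2|E(Y_i)|$.
\end{proof}

\subsection{Abelian towers with prescribed splitting}

\begin{mydef}{\it(The tower of a subspace)}
For a subspace $U\subset M(X)\otimes\Q_\ell$ and $m\geq1$, let
\[
A(U,m)=M(X)\big/\bigl((M(X)\cap U)+\ell^mM(X)\bigr).
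\]
We write $X(U,m)\to X$ for the Galois covering with this group.
\end{mydef}

Let $x$ be an edge or a piece, and let $A_x\subset A=A(U,m)$ be the image of its group. This is the stabilizer of every edge or piece over $x$. The group $M(X)/(M(X)\cap U)$ is torsion-free. Hence $A_x$ is trivial if $U_x\subset U$, and $|A_x|\to\infty$ as $m\to\infty$ otherwise. It follows that
\begin{equation}\label{EqLimit}
\lim_{m\to\infty}\frac{\#\{x'\text{ in }X(U,m)\text{ lying over }x\}}{|A(U,m)|}=
\begin{cases}1&\text{if }U_x\subset U,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{LemTower}
If $X$ is prepared and $\dim U\leq1$, then $X(U,m)$ is well connected for all large $m$.
\end{lemma}
\begin{proof}
Let $u\in V(X)$, and let $y$ be another vertex or an edge. By Lemma \ref{LemHomology}(2), we have $U_u\not\subset U_y+U$. Since $A/A_y$ surjects onto $A(U_y+U,m)$, the order of the image of $A_u$ in $A/A_y$ tends to infinity. So for large $m$ and for all such $u$ and $y$,
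\begin{equation}\label{EqOrbits}
\text{every $A_u$-orbit in the fibre over $y$ has at least three elements.}
\end{equation}
Write $\Gamma^+=\Gamma^+(X(U,m))$. The group $A$ acts on it and fixes $\infty$.

Suppose that (W1) fails at some vertex over $w\in V(X)$. It then fails at every vertex over $w$. Choose a vertex $w'$ over $w$ and a component $C$ of $\Gamma^+-w'$ not containing $\infty$, in such a way that $C$ has as few vertices as possible. We claim that $C$ contains no vertex $w''$ over $w$. If it did, the subgraph spanned by the vertices outside $C$, which is connected, would lie in one component of $\Gamma^+-w''$. Any other component would be contained in $C-w''$, against the minimality of $C$.

Now take a vertex $u'$ of $C$. It lies over some $u\neq w$. Every path from $u'$ to the fibre over $w$ passes through $w'$, so $w'$ is the unique vertex of that fibre nearest to $u'$. Thus $A_u$ fixes $w'$, which contradicts \eqref{EqOrbits}. This proves (W1).

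For (W2), first let $e'$ be a leg at a vertex $u'$ over $u$. By \eqref{EqOrbits}, its $A_u$-orbit contains three parallel edges from $u'$ to $\infty$, and these give the two cycles. Next let $e'$ be a node with endpoints $u'$ and $v'$, lying over $u\neq v$. By \eqref{EqOrbits}, there are $a_1,a_2\in A_u$ such that $v',a_1v',a_2v'$ are distinct, and $b_1,b_2\in A_v$ such that $u',b_1u',b_2u'$ are distinct. Since $A$ is abelian, the edges $e'$, $a_ie'$, $a_ib_ie'$, $b_ie'$ form a cycle with vertices $v'$, $u'$, $a_iv'$, $b_iu'$. The cycles for $i=1,2$ share only $e'$ and its endpoints.
\end{proof}

\section{The specialization theorems}\label{SecMain}

In this section, $X_1$, $X_2$ and $\phi$ are as in Theorem \ref{ThmTop}, and $\Pi_i=\Pi(X_i)$. For an open subgroup $K\subset\Pi_2$, we write $X_{2,K}$ and $X_{1,K}$ for the coverings given by $K$ and $\phi^{-1}(K)$. We construct $\alpha$ on a cofinal system of coverings, first on edges and then on vertices.

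\subsection{Matching the edges}

Let $\mathcal H$ be the set of open normal subgroups $H\subset\Pi_2$ for which both $X_{1,H}$ and $X_{2,H}$ are well connected.

\begin{lemma}\label{LemSetup}
\begin{enumerate}
\item The map $\phi$ is surjective. For every open $K\subset\Pi_2$, the curves $X_{1,K}$ and $X_{2,K}$ have the same $\kappa$ and $\epsilon$, and $\phi^{-1}(K)\to K$ induces an isomorphism of prime-to-$p$ abelianizations.
\item Every open subgroup of $\Pi_2$ contains a member of $\mathcal H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be the index of the image of $\phi$. Comparing the ranks of the abelian pro-$\ell$ quotients gives
\[
\kappa(X_1)+\epsilon(X_1)\geq d\,\kappa(X_2)+\epsilon(X_2).
\]
Suppose that $n_1=0$ and $n_2>0$. Then the pro-$\ell$ group of a closed surface of genus $g_1\geq2$ surjects onto a free pro-$\ell$ group of rank at least $2g_1-1$. This gives a subspace of dimension greater than $g_1$ in the first $\F_\ell$-cohomology of the surface on which the cup product vanishes, which is impossible. So $\epsilon(X_1)\leq\epsilon(X_2)$. As $\kappa(X_1)\leq\kappa(X_2)$, we find that $d=1$ and that both invariants agree. By (F2) they agree for every $K$. The prime-to-$p$ abelianizations of $\phi^{-1}(K)$ and $K$ are then free $\hat\Z'$-modules of the same rank, so the surjection between them is an isomorphism. This proves (1).

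For (2), define $K_0=\Pi_2$ and $K_{j+1}=K_j(\ell)$. By (1), the groups $\phi^{-1}(K_j)$ form the analogous series in $\Pi_1$. In both groups this series is cofinal among the open normal subgroups of $\ell$-power index. We claim that both curves $X_{i,K_j}$ are prepared for large $j$. Any loop of $\Gamma(X_i)$ is unwound by a cyclic covering of graphs of degree $\ell$, so there are no loops for $j\geq1$. By (F3), all ramification indices at edges are at least $3$ for large $j$. For a vertex $v'$ of degree $d'$ over $v$, the Riemann--Hurwitz formula and stability then give
\[
2g_{v'}-2\geq d'\bigl(2g_v-2+\tfrac23n_v\bigr)\geq0.
\]
This proves the claim. If $K\subset\Pi_2$ is open and normal, Lemma \ref{LemTower} with $U=0$ now shows that $(K\cap K_j)(\ell^m)\in\mathcal H$ for large $m$.
\end{proof}

From here on we identify $M(X_{1,K})$ with $M(X_{2,K})$ by means of $\phi$. For any subspace $U$, the curves $X_{1,K}(U,m)$ and $X_{2,K}(U,m)$ are then equal to $X_{1,K'}$ and $X_{2,K'}$ for one and the same $K'\subset K$.

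\begin{prop}\label{PropEdges}
Let $H\in\mathcal H$. For every edge $e$ of $X_{1,H}$ there is a unique edge $\alpha_H(e)$ of $X_{2,H}$ with $U_{\alpha_H(e)}=U_e$. The map $\alpha_H$ is injective, equivariant for $\Pi_2/H$, and compatible with inclusions in $\mathcal H$.
\end{prop}
\begin{proof}
Put $Y_i=X_{i,H}(U_e,m)$. Both curves are well connected for large $m$ by Lemma \ref{LemTower}, so \eqref{EqBound} holds for them. We divide it by $|A(U_e,m)|$ and let $m\to\infty$. The term $|V(Y_1)|$ disappears by \eqref{EqLimit}, because $\dim U_v\geq2$ for every vertex. The edge $e$ contributes $1$ on the left. We obtain
\[
1\leq2\cdot\#\{e'\in E(X_{2,H}):U_{e'}\subset U_e\}.
\]
Lemma \ref{LemWell}(1), applied to both curves, now gives existence, uniqueness and injectivity.

The identification of $M(X_{1,H})$ with $M(X_{2,H})$ is equivariant, and $U_{\sigma e}=\sigma U_e$ for $\sigma\in\Pi_2/H$. So $\alpha_H$ is equivariant. Finally, let $H'\subset H$ be in $\mathcal H$ and let $e'$ lie over $e$. The line of the edge below $\alpha_{H'}(e')$ is the image of $U_{e'}$, which is $U_e$. That edge is therefore $\alpha_H(e)$.
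\end{proof}

Now let $K\subset\Pi_2$ be any open subgroup. We choose $H\in\mathcal H$ inside $K$ and pass to the orbits of $K/H$. This gives an injection
\[
\alpha_K:E(X_{1,K})\to E(X_{2,K})\qquad\text{with}\qquad U_{\alpha_K(e)}=U_e.
\]
Let $F_K$ be its image, and let $T_K$ be the set of nodes in $F_K$. For $K=\Pi_2$ we simply write $F$ and $T$. By equivariance, $F_K$ consists of all edges that lie over $F$.

\subsection{Matching the vertices}

Let $\mathcal P_K$ be the set of $T_K$-pieces of $X_{2,K}$ that are full for $F_K$, in the sense of Lemma \ref{LemHomology}. A piece in a covering is full if and only if the piece below it is full. The spaces $U_e$ for $e\in E(X_{1,K})$ have the same span as the spaces $U_e$ for $e\in F_K$. We compute its dimension on both curves by Lemma \ref{LemHomology}(1) and find that
\begin{equation}\label{EqCount}
|V(X_{1,K})|=|\mathcal P_K|\qquad\text{for every open subgroup }K\subset\Pi_2.
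\end{equation}

\begin{prop}\label{PropVertices}
Let $H\in\mathcal H$. The map $\alpha_H$ extends to an isomorphism of weighted graphs
\[
\alpha_H:\Gamma(X_{1,H})\xrightarrow{\ \sim\ }\Gamma(X_{2,H})_{T_H}
\]
with $U_{\alpha_H(v)}=U_v$ for every vertex $v$. These isomorphisms are equivariant and compatible with inclusions in $\mathcal H$.
\end{prop}
\begin{proof}
Let $U$ be any subspace. We apply \eqref{EqCount} to the curves $X_{i,H}(U,m)$, divide by $|A(U,m)|$ and use \eqref{EqLimit}. This gives
\begin{equation}\label{EqSubspaces}
\#\{v\in V(X_{1,H}):U_v\subset U\}=\#\{P\in\mathcal P_H:U_P\subset U\}.
\end{equation}
All vertices and pieces have positive genus. By Lemma \ref{LemHomology}(2), there are thus no inclusions among the $U_v$ for distinct $v$, nor among the $U_P$ for distinct $P$. Given $v$, equation \eqref{EqSubspaces} provides a full piece $P$ with $U_P\subset U_v$, and then a vertex $v'$ with $U_{v'}\subset U_P$. Hence $v'=v$ and $U_P=U_v$. The same argument can be started from $P$. We obtain a bijection $\alpha_H:V(X_{1,H})\to\mathcal P_H$, characterized by $U_{\alpha_H(v)}=U_v$. Its equivariance and compatibility follow from this characterization, as they did for edges.

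We next compare incidences. Let $P=\alpha_H(v)$. Since $P$ is full, every edge of $\Gamma(X_{2,H})_{T_H}$ incident to $P$ has the form $\alpha_H(e)$. For such an edge we have $U_e\subset U_P=U_v$, so $e\in\St(v)$ by Lemma \ref{LemWell}(2). Let $B\subset\St(v)$ be the set of those $e$ for which $\alpha_H(e)$ has exactly one end on $P$. The boundary of $S_P$ gives a relation
\[
\sum_{e\in B}\pm c_{\alpha_H(e)}=0.
\]
Each $c_{\alpha_H(e)}$ is a non-zero multiple of $c_e$, so Lemma \ref{LemWell}(3) shows that $B=\St(v)$ or $B=\emptyset$. If $B=\emptyset$, then $P$ is the only piece and $n_2=0$. Then $n_1=0$ and $v$ is the only vertex. As there are no loops, $\St(v)$ is empty too. So in all cases the edges incident to $P$ are exactly those of $\alpha_H(\St(v))$, and each has one end on $P$. In particular, $n_P=n_v$.

It remains to compare genera and to show that no piece has been missed. By Lemma \ref{LemWell}(4),
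\[
\kappa(v)+1+\epsilon(v)=\dim U_v=\dim U_P\leq\kappa(P)+1+\epsilon(P),
\]
so $\kappa(v)\leq\kappa(P)$. Summing over $v$, we get
\[
\kappa(X_{1,H})=\sum_v\kappa(v)\leq\sum_{P\in\mathcal P_H}\kappa(P)\leq\kappa(X_{2,H}).
\]
The outer terms are equal, and every piece has $\kappa>0$. Hence every $T_H$-piece is full, and $g_{\alpha_H(v)}=g_v$ for all $v$. In particular, $F_H$ contains all marked points. So $\alpha_H$ is bijective on vertices and on edges, and it preserves incidences and weights. It preserves legs because these are the edges with a single end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTop}]
Surjectivity was shown in Lemma \ref{LemSetup}. Take $H\in\mathcal H$ and put $G=\Pi_2/H$. Dividing $\alpha_H$ by $G$ gives an isomorphism of graphs $\alpha:\Gamma(X_1)\to\Gamma(X_2)_T$, which does not depend on $H$. If $v'$ lies over $v$, then $v'$ and $\alpha_H(v')$ have the same stabilizer $G_{v'}$. By (F2),
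\[
|G_{v'}|\,\kappa(v)=\kappa(v')=\kappa(\alpha_H(v'))=|G_{v'}|\,\kappa(\alpha(v)).
\]
Since $v$ and $\alpha(v)$ have the same valence, they have the same genus. The type of a curve can be read off from any contraction of its weighted graph, so the two types agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGroup}]
Let $R$ be a set of nodes of $X_1$. The pieces of $X_{1,H}$ for the nodes over $R$ correspond to the connected components of $\Gamma(X_{1,H})$ with those edges removed. So $\alpha_H$ matches them, equivariantly and compatibly, with the pieces of $X_{2,H}$ for the nodes over $\alpha(R)$.

Let $D\subset\Pi_1$ be an inertia group of an edge $x$, or a decomposition group of a piece $x$. It is the stabilizer of a compatible system over $x$. Let $x_H$ be the member of this system in $X_{1,H}$. The image of $\phi(D)$ in $\Pi_2/H$ is the stabilizer of $x_H$, and this is also the stabilizer of $\alpha_H(x_H)$. Since $\phi(D)$ is closed and $\mathcal H$ is cofinal, $\phi(D)$ is the stabilizer of the compatible system $(\alpha_H(x_H))_{H\in\mathcal H}$, which lies over $\alpha(x)$. If $x$ is an edge, both $D$ and $\phi(D)$ are isomorphic to $\hat\Z'$, so $D\to\phi(D)$ is an isomorphism.
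\end{proof}

\begin{proof}[Proof of Corollary \ref{CorGeneric}]
An open homomorphism is surjective by Theorem \ref{ThmTop}, so (1) implies (2). Assume (2). The sets of surjections from $\Pi_1$ onto the finite solvable quotients of $\Pi_2$ are finite and non-empty, and they form an inverse system. A point in the limit gives a surjection between the maximal prosolvable quotients. Theorem \ref{ThmTop} and Remark \ref{RemSolvable} then give (3).

Finally, suppose that $\Gamma\simeq\Gamma(X_2)_T$. Consider the locus in the versal deformation of $X_2$ over which the nodes in $T$ persist. Its generic point maps to the generic point of the stratum of $\Gamma$. After extending the base fields, $X_2$ is thus a specialization of $X_1$. The specialization map of admissible fundamental groups is surjective \cite[Th\'eor\`eme 2.2]{Vid01}, which gives (1).
\end{proof}

\section{Curves with rational components}\label{SecRational}

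In this section we prove Theorem \ref{ThmRational}. Theorem \ref{ThmGroup} reduces it to a statement in genus $0$, in which we have to keep track of the effect of $\phi$ on roots of unity. The method of detecting linear relations between marked points by Hasse--Witt invariants is Tamagawa's \cite{Tam03}, and Yang extended it to surjections, see \cite{Yan20b}. We give a full proof of the version that we need.

\subsection{Rigidity in genus zero}

Let $C$ be the projective line over $\Fb$, marked at a set $B$ of at least three points. Let $Y$ be a possibly singular curve of genus $0$ over $k$, with marked points $y_b$ indexed by $B$. Let $\theta$ be an isomorphism from the group $\hat\Z'(1)$ of $\Fb$ to that of $k$. We also view $\theta$ as an isomorphism from $\Fb^{\times}$ to the group of roots of unity in $k$.

\begin{mydef}{\it(Compatible surjections)}
A surjection $\psi:\Pi(C)\to\Pi(Y)$ is \emph{$\theta$-compatible} if, for every $b\in B$, the inertia maps $\iota_b$ and $\iota_{y_b}$ satisfy $\psi\circ\iota_b=\iota_{y_b}\circ\theta$ up to conjugacy.
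\end{mydef}

\begin{prop}\label{PropZero}
If there is a $\theta$-compatible surjection $\psi$, then $\theta$ extends to a field embedding $\Fb\to k$, and there is an isomorphism $Y\simeq\PP^1_k$ that sends $y_b$ to $\theta(b)$ for every $b\in B$.
\end{prop}
\begin{proof}
We fix an embedding $\Fb\subset k$, so that $\theta$ becomes multiplication by a unit $u\in\hat\Z'$. Let $N=p^f-1$. A tuple $a=(a_b)$ of integers with $0\leq a_b<N$ and $N\mid\sum a_b$ defines a character $\chi_a:\Pi(Y)\to\mu_N$, which is the $a_b$-th power of the canonical character on the inertia at $y_b$. Let $Z\to Y$ be the associated $\mu_N$-covering. If $Y=\PP^1$ and $\infty$ is marked, then $Z$ is given by
\[
z^N=h(x)=\prod_{y_b\neq\infty}(x-y_b)^{a_b}.
\]
Let $\gamma(Y,a)$ be the dimension of the eigenspace of $H^1(Z,\F_p)\otimes\Fb$ for the character by which $\mu_N$ acts on $z$. This is the dimension of $H^1(\Pi(Y),\chi_a^{\pm1})$, where the sign depends only on conventions. Inflation along $\psi$ is injective, so
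\begin{equation}\label{EqGamma}
\gamma(C,ua)\geq\gamma(Y,a),
\end{equation}
where $ua$ is reduced modulo $N$.

For $Y=\PP^1$ and $\sum a_b=sN$, the eigensheaf of $\mathcal O_Z$ for this character is $z\cdot\mathcal O(-s\infty)$. The number $\gamma(Y,a)$ is the stable rank of the $p^f$-th power map on its $H^1$. This $H^1$ vanishes for $s\leq1$. For $s=2$ it is spanned by $zx^{-1}$, which is sent to $zhx^{-N-1}$. So for $s=2$,
\begin{equation}\label{EqHasse}
\gamma(Y,a)\neq0\quad\Longleftrightarrow\quad\text{the coefficient of $x^N$ in $h$ is non-zero.}
\end{equation}

Dividing by the inertia groups of some marked points corresponds to forgetting those points and stabilizing. We may therefore replace $B$ by any subset with at least three elements.

\emph{Step 1: $\theta$ is additive.} Keep three points and move them to $0,1,\infty$ on both curves. The tuples with $s=2$ are $(N-j,\,a_1,\,N+j-a_1)$ with $0<j<a_1<N$, and the coefficient in \eqref{EqHasse} is $\pm\binom{a_1}{j}$. By Lucas's theorem, $a_1$ occurs in a tuple with $\gamma\neq0$ if and only if it is neither zero nor a power of $p$. By \eqref{EqGamma}, multiplication by $u$ maps this subset of $\Z/N$ into itself, and hence permutes it. It then also permutes the powers of $p$, so $u$ is a power of $p$ modulo $N$. Thus $\theta$ is a power of Frobenius on every $\F_{p^f}$, and it extends to a field embedding. From now on we use this embedding to view $\Fb$ inside $k$, so that $u=1$.

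\emph{Step 2: $Y$ is smooth.} If not, we can keep four points in such a way that $Y$ remains singular. Choose the coordinate on $C$ so that $B=\{0,1,\infty,\lambda\}$, with $y_0,y_\lambda$ on one component of $Y$ and $y_1,y_\infty$ on the other. Take a power $q$ of $p$ with $\lambda\in\F_q$; necessarily $q>2$. For $N>q$, put
\[
a_0=N-q,\qquad a_1=a_\lambda=q-1,\qquad a_\infty=N-q+2.
\]
We have $(x-\lambda)^{q-1}=\sum_{j=0}^{q-1}x^j\lambda^{q-1-j}$, and similarly for $(x-1)^{q-1}$. So on $C$ the coefficient in \eqref{EqHasse} is $1+\lambda+\dots+\lambda^{q-2}=0$, and $\gamma(C,a)=0$.

On the component of $Y$ containing $y_1$ and $y_\infty$, the character has exponents $N-1$, $q-1$ and $N-q+2$ at the node, $y_1$ and $y_\infty$. The coefficient there is $\pm\binom{q-1}{1}\neq0$. The group $H^1(Z,\F_p)$ surjects onto the $H^1$ of the normalization of $Z$, so $\gamma(Y,a)\neq0$. This contradicts \eqref{EqGamma}.

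\emph{Step 3: the cross-ratios agree.} We may assume that $B=\{0,1,\infty,\lambda\}$ with $\lambda\in\F_q$, and that $Y=\PP^1_k$ with corresponding points $0,1,\infty,\lambda'$. We have to show that $\lambda'=\lambda$. Choose a prime $r\nmid q-1$ and put $d=(q^r-1)/(q-1)$. Then $d$ is prime to $p(q-1)$, so $\lambda=w^d$ for some $w\in\F_q$. The field $\F_p[\mu_d]$ is a subfield of $\F_{q^r}$ with more than $q^{r/2}$ elements, so it equals $\F_{q^r}$. We can therefore write
\[
w=\sum_{\zeta\in\mu_d}m_\zeta\,\zeta\qquad\text{with }0\leq m_\zeta<p.
\]

The coverings $t^d=x$ of $C$ and $Y$ correspond under $\psi$. Hence $\psi$ restricts to a compatible surjection between their groups, for a $\mu_d$-equivariant bijection of their marked points. After multiplying the coordinate $t$ over $Y$ by an element of $\mu_d$, we may assume that this bijection fixes $1$. It then fixes $0$, $\infty$ and all of $\mu_d$, and it sends $w$ to a point $w'$ with $w'^d=\lambda'$.

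On these coverings, and for large $f$, take the exponents
\[
a_\zeta=m_\zeta,\qquad a_w=p-1,\qquad a_\infty=N-1,\qquad a_0=N+2-p-\sum_\zeta m_\zeta,
\]
and zero at the remaining points. Here $a_0<N$, because $w\neq0$. The exponents sum to $2N$, and $h$ is monic of degree $N+1$. The coefficient in \eqref{EqHasse} is thus $w-\sum m_\zeta\zeta=0$ on the first curve and $w'-\sum m_\zeta\zeta$ on the second. By \eqref{EqGamma}, the second coefficient vanishes as well. So $w'=w$ and $\lambda'=\lambda$.
\end{proof}

\subsection{Gluing the components}

\begin{proof}[Proof of Theorem \ref{ThmRational}]
Suppose that an open homomorphism $\phi$ is given. For $v\in V(X_1)$, the piece $\alpha(v)$ has genus $0$. By Theorem \ref{ThmGroup} and Lemma \ref{LemInjective}, $\phi$ induces a surjection $\Pi(v)\to\Pi(\alpha(v))$. The isomorphisms $\alpha_H$ preserve incidence, so this surjection maps an inertia group at an end $b$ of $v$ onto an inertia group at the end $\alpha(b)$ of $\alpha(v)$. This defines an isomorphism $\theta_b$ between the groups $\hat\Z'(1)$ of $k_1$ and $k_2$.

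The prime-to-$p$ abelianizations of $\Pi(v)$ and $\Pi(\alpha(v))$ are both given by the quotient of $\bigoplus_b\hat\Z'(1)$ by the diagonal. So $\bigoplus_b\theta_b$ preserves the diagonal, which means that $\theta_b$ is the same for all ends at $v$. The two ends of a node also give the same isomorphism, since they are glued by inversion on both curves. As $\Gamma(X_1)$ is connected, all the $\theta_b$ are equal to a single $\theta$.

By Proposition \ref{PropZero}, $\theta$ extends to a field embedding, and every $\alpha(v)$ is isomorphic to the base change of $v$ along $\theta$, compatibly with the ends. These isomorphisms glue to an isomorphism $X_2\simeq X_1\otimes_{\Fb,\theta}k_2$.

Conversely, such an isomorphism gives $\Pi(X_1)\simeq\Pi(X_2)$ by (F1). A surjection between isomorphic finitely generated profinite groups is an isomorphism, which proves the last assertion.
\end{proof}

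\begin{exa}\label{ExaTwist}
For $\lambda,\mu\in\Fb\setminus\{0,1\}$, let $X(\lambda,\mu)$ be the curve of type $(0,6)$ that consists of two projective lines glued at $\infty$, marked at $\{0,1,\lambda\}$ and at $\{0,1,\mu\}$. The function $j(\lambda)=(\lambda^2-\lambda+1)^3/(\lambda^2(\lambda-1)^2)$ is an invariant of the unordered set $\{0,1,\lambda,\infty\}$. Choose $\lambda$ with $j(\lambda)\notin\F_p$.

The curves $X(\lambda,\lambda)$ and $X(\lambda,\lambda^p)$ have the same dual graph, and their corresponding components are isomorphic as pointed schemes. However, the two components of any base change of $X(\lambda,\lambda)$ have the same invariant $j$, while those of $X(\lambda,\lambda^p)$ do not. By Theorem \ref{ThmRational}, there is no open homomorphism between the two admissible fundamental groups, in either direction.

The introduction of \cite{Yan20b} describes Frobenius equivalence of stable curves one component at a time, and states that equivalent curves have isomorphic admissible fundamental groups. The example shows that this statement needs all components to be twisted by the same power of Frobenius. Twisting only one of them changes the gluing of the inertia groups at the node, and the fundamental group detects the change.
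\end{exa}

\end{document}
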